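# Exact large-$N$ phase structure of precarious $\phi^4$-theory at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-trivial phase of four-dimensional $\phi^4$-theory has a negative bare coupling. We define its $N$-component version by analytic continuation of the lattice path integral and determine the large-$N$ limit rigorously, with no assumption on the saddle points. Exactly one saddle point of the auxiliary field contributes, and it is homogeneous. We also bound the error in the free energy uniformly in the volume. In the continuum limit, the first order transition predicted by mean-field theory at $\langle\lambda\phi^2\rangle_0/T^2\approx 62$ does not occur. The free energy has a single singularity, a branch point of order $3/2$ without latent heat, at $\langle\lambda\phi^2\rangle_0/T^2\approx 43$. No inhomogeneous phase takes over beyond it.

## 1. Introduction

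At positive coupling, one-component lattice $\phi^4$-theory in four dimensions has only Gaussian scaling limits [1]. Large-$N$ and variational calculations [2,3] nevertheless find an interacting massive phase. It is called precarious because its bare coupling tends to zero from below.

Langfeld, von Smekal and Reinhardt [4] studied this phase at temperature $T$ in the mean-field approximation. In terms of the condensate $M=\lambda_R\phi_c^2/6$ and its vacuum value $M_0$, their effective potential is

$$
U(M)=\frac{\alpha}{2}M^2\Big(\ln\frac{M}{M_0}-\frac12\Big)+T\int\frac{d^3p}{(2\pi)^3}\ln\Big(1-e^{-\sqrt{p^2+M}/T}\Big),\qquad \alpha=\frac1{32\pi^2}. \tag{1}
$$

Minimising over constant $M\ge0$, they obtained a first order transition to $M=0$ at $M_0/T_c^2\approx10.29$.

The same potential governs the $O(N)$ model at large $N$, where the literature takes a different route. Bardeen and Moshe [5] found that the massive solution is metastable and disappears at a finite temperature. Romatschke [6] computed this temperature and continued the solution to complex $M$. He used the prescription of [7] and asked for a rigorous treatment by Lefschetz thimbles. Weller [8] carried out a thimble analysis of the constant mode, and left open whether inhomogeneous saddle points are preferred at high temperature. For related definitions of the theory, saddle points on other Riemann sheets [9] or with broken symmetry [10] have been proposed.

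The phase diagrams in [4,6,8–10] are obtained from constant fields. This restriction cannot be justified by minimising the action of the auxiliary field, whose real part is unbounded below. The integration contour has to decide which saddle points count.

In this letter we decide the question for the theory defined by analytic continuation in the coupling, as in [7,11]. We keep all modes of the auxiliary field and show that the flow of the contour reaches only one saddle point (Theorem 1). This answers Weller's question in the negative. We then give error bounds that hold for every $N$ and do not depend on the volume (Theorem 2). A new phase therefore cannot appear when the volume is sent to infinity before $N$. Finally we take the continuum limit and find the complete phase structure (Theorems 3 and 4). The limiting pressure is the one proposed in [6,8]. What is new is the proof that the path integral converges to it, and the resulting exclusion of all competing phases.

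## 2. The saddle point of the auxiliary field

Consider a periodic four-dimensional lattice with $\Omega$ sites and unit spacing. Let $A\ge0$ be minus the lattice Laplacian, and write $\mathrm{tr}=\Omega^{-1}\mathrm{Tr}$ and $n=N\Omega$. For $\phi_x\in\mathbb R^N$ the action is

$$
\tfrac12\,\phi\cdot(A+z)\phi+\frac{\lambda}{24N}\sum_x(\phi_x^2)^2 .
$$

Here $z=m^2-2j$ contains the bare mass and a constant source for $\phi^2$. The model of [4] has $N=1$.

We continue $\lambda=6g\,e^{i\theta}$, with $g>0$, from $\theta=0$ to $\theta=\pi$, rotating $\phi=e^{-i\theta/4}\xi$ along the way. The result is the absolutely convergent integral

$$
Z(z)=e^{-i\pi n/4}\int_{\mathbb R^n}\frac{d^n\xi}{(2\pi)^{n/2}}\exp\Big\{\frac i2\,\xi\cdot(A+z)\xi-\frac{g}{4N}\sum_x(\xi_x^2)^2\Big\}, \tag{2}
$$

which is entire in $z$. The prescription of [6,7] uses $\ln|Z|$, while the contour of [8] gives $\mathrm{Re}\,Z$.

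A rescaling of $\xi$ replaces $(A,z,g)$ by $(A/\sqrt g,z/\sqrt g,1)$ and multiplies $Z$ by a constant. We therefore set $g=1$ until Section 4.

Let $\eta=\mathrm{Im}\,z\ge0$. Linearising the interaction and integrating out $\xi$ gives

$$
Z=\Big(\frac N{4\pi}\Big)^{\Omega/2}\int_{\mathcal C}d^\Omega M\,e^{-NS},\qquad
S=\frac14\sum_x(M_x-z)^2+\frac12\mathrm{Tr}\ln(A+M). \tag{3}
$$

Here $M=\mathrm{diag}(M_x)$, and $\mathcal C$ is the plane $\mathrm{Im}\,M_x=\eta+1$. The action $S$ is holomorphic in the tube where all $b_x:=\mathrm{Im}\,M_x$ are positive.

Put $G=(A+M)^{-1}$ and $B_{xy}=|G_{xy}|^2$. Both matrices are symmetric. The saddle point equation is

$$
M_x-z+G_{xx}=0, \tag{4}
$$

and the resolvent identity gives

$$
\mathrm{Im}\,G_{xx}=-\sum_yB_{xy}b_y . \tag{5}
$$

We call a solution of (4) *admissible* if all $b_x\ge0$ and $\|B\|\le1$. Similar conditions are familiar from the Dyson equation of random matrix theory [12].

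**Uniqueness.** Let $M$ and $M'$ be admissible, and put $d_x=M_x-M'_x$. By (4) and the resolvent identity, $d_x=\sum_yG_{xy}G'_{xy}d_y$. With $\vartheta_{xy}=\arg(\bar d_xd_y)$ it follows that

$$
\sum_{x,y}|d_x||d_y|\,\big|G_{xy}e^{i\vartheta_{xy}}-\overline{G'_{xy}}\big|^2
=\sum_{x,y}|d_x|(B+B')_{xy}|d_y|-2\sum_x|d_x|^2\le0 .
$$

If $d_x\neq0$, the term $y=x$ forces $G_{xx}=\overline{G'_{xx}}$. By (5), neither $G_{xx}$ nor $G'_{xx}$ has a positive imaginary part, so they are real and equal. Then (4) gives $d_x=0$, a contradiction. Hence $M=M'$.

**Existence.** For constant $M$, equation (4) reads

$$
M+\mathrm{tr}(A+M)^{-1}=z. \tag{6}
$$

This is equivalent to a monic polynomial equation, which has no real root when $\eta>0$. For large $\eta$ there is a root near $z$, so there is a root in the upper half-plane for every $\eta>0$. Any such root satisfies

$$
\big(1-\mathrm{tr}|A+M|^{-2}\big)\,\mathrm{Im}\,M=\eta . \tag{7}
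$$

The rows of $B$ all sum to $\mathrm{tr}|A+M|^{-2}$, which therefore equals $\|B\|$. So the root is admissible. It also obeys $|M-z|\le1$ and $\|G\|^2\le\Omega$, and these bounds let us pass to real $z$.

Thus for every $\eta\ge0$ there is exactly one admissible saddle point $M(z)$, and it is constant. By uniqueness it is continuous in $z$.

The Hessian of $S$ at $M(z)$ has eigenvalues $\frac12(1-I(q))$, where

$$
I(q)=\sum_yG_{0y}^2\,e^{iqy},\qquad |I(q)|\le\|B\|\le1 .
$$

If $I(q)=1$, then $\|B\|=1$ and $G_{00}$ is real, so that $M(z)$ is real by (5). The Hessian can therefore degenerate only at the finitely many real $z$ where $M(z)$ is real and $\mathrm{tr}(A+M)^{-2}=1$. We call these values *edges*.

For later use, define

$$
f(z)=\frac{S(M(z))}{\Omega},\qquad \gamma(z)=z-M(z). \tag{8}
$$

Both functions are holomorphic for $\eta>0$, with $f'=\gamma/2$ and $|\gamma|\le1$.

**The flow of the contour.** We move $\mathcal C$ by the usual Picard–Lefschetz flow [13],

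$$
\dot M_x=\overline{M_x-z+G_{xx}},\qquad \frac{d}{dt}\mathrm{Re}\,S=\frac12\sum_x|\dot M_x|^2 .
$$

By (5), its imaginary part is

$$
\dot b_x=\eta-b_x+\sum_yB_{xy}b_y . \tag{9}
$$

Equation (5) also gives $|G_{xx}|^2b_x\le|G_{xx}|$, so the sum in (9) lies between $0$ and $1/b_x$. Every line starting on $\mathcal C$ therefore obeys

$$
(\eta+1)e^{-t}\le b_x(t)\le\eta+1 .
$$

Since $\|G\|\le1/\min_x b_x$, the line exists for all $t\ge0$ and stays in the tube.

For any real unit vector $v$, equation (9) and the symmetry of $B$ give

$$
\frac d{dt}\sum_xv_x^2\ln b_x\ \ge\ -1+\frac12\sum_{x,y}B_{xy}\Big(v_x^2\frac{b_y}{b_x}+v_y^2\frac{b_x}{b_y}\Big)\ \ge\ -1+v\cdot Bv .
$$

Integrating and using $b_x(t)\le b_x(0)$, we obtain the central estimate

$$
\frac1t\int_0^t v\cdot B(t')v\;dt'\le1 . \tag{10}
$$

Suppose that $\mathrm{Re}\,S$ stays bounded along a line. Then the time average of $|\dot M|^2$ tends to zero. By (10) with constant $v$, the time average of $\sum_{x,y}|G_{xy}|^2$ is at most $\Omega$. Hence there are times $t_j\to\infty$ at which $\dot M$ and $G$, and so also $M$, remain bounded. The line thus has an accumulation point where $A+M$ is invertible. Near this point $\mathrm{Re}\,S$ is real analytic.

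By Łojasiewicz's theorem [14], a gradient trajectory that accumulates at a point of real analyticity converges to that point. The limit solves (4), and (10) shows that it has $\|B\|\le1$. It is therefore $M(z)$.

We conclude that *every flow line from $\mathcal C$ either converges to $M(z)$ or has $\mathrm{Re}\,S\to+\infty$.* No other saddle point is reached, however low its action. This statement does not involve $N$.

**Evaluation of the integral.** Suppose that $z$ is not an edge. The action extends holomorphically from the tube to a neighbourhood of $M(z)$. Choose Morse coordinates there, so that $S=\Omega f+\sum_jw_j^2$ on a ball $|w|<3r$. Put $h=\mathrm{Re}(S-\Omega f)$. Choose $0<\epsilon<r^2$ so small that $h$ increases by more than $2\epsilon$ along any flow line crossing the shell $r\le|w|\le2r$.

Every line from $\mathcal C$ reaches the open set

$$
\{h>\epsilon\}\cup\{|w|<r,\ h>-\epsilon\}
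$$

in finite time. At all later times it satisfies $h>\epsilon$ or $|w|<2r$. On $\mathcal C$ we have $|\det(A+M)|\ge1$, so the sublevel sets of $h$ in $\mathcal C$ are compact. One finite time therefore suffices for all lines.

We switch the flow off smoothly between $h=2\epsilon$ and $h=3\epsilon$, so that only a compact part of $\mathcal C$ moves. This produces an equivalent contour $\mathcal C'$, independent of $N$, on which $h\le\epsilon$ implies $|w|<2r$.

Contracting $\mathrm{Im}\,w$ to zero preserves the ball and does not decrease $h$. Modulo chains on which $h\ge\epsilon/2$, the contour $\mathcal C'$ is thus an integer multiple $k$ of a real disc in $w$-space. So (3) equals $k$ times the local Laplace integral, up to an exponentially smaller term.

The integer $k$ is the degree over $0$ of the projection $w\mapsto\mathrm{Re}\,w$ on this part of $\mathcal C'$. It does not change when $z$ varies slightly with $\mathcal C'$ held fixed. We may therefore compute it after moving $z$ vertically to $\eta>1$.

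There we use the plane $b_x=\mathrm{Im}\,M(z)>1$ as the contour. On this plane $\|B\|\le\|G\|^2<1$, so $\mathrm{Re}\,S$ is uniformly convex, and Laplace's method gives $k=1$. The same deformation applies with $G_{xy}$ inserted in (3). We have proved the following.

**Theorem 1.** *Fix the lattice, and let $z$ with $\mathrm{Im}\,z\ge0$ not be an edge. As $N\to\infty$,*

$$
Z(z)=e^{-nf(z)}\prod_q\big(1-I(q)\big)^{-1/2}\,\big(1+O(1/N)\big),
$$

*with principal square roots. Moreover, $\langle\phi^a_x\phi^b_y\rangle\to\delta^{ab}(A+M(z))^{-1}_{xy}$.*

## 3. The thermodynamic limit

A calculation at fixed volume could miss a phase that nucleates at a rate $e^{-cN}$. We therefore estimate

$$
D(z)=\frac1n\ln|Z(z)|+\mathrm{Re}\,f(z)
$$

uniformly in $\Omega$. This function is subharmonic for $\eta>0$.

**Complex mass.** Let $W_x$ be independent real symmetric $N\times N$ matrices with weight $\exp(-N\,\mathrm{Tr}W_x^2/4)$, and let $\mathbb E$ denote their average. Then $\mathbb E\,e^{i\xi\cdot W_x\xi/2}=e^{-(\xi^2)^2/4N}$. For $\eta>0$, equation (2) becomes

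$$
Z(z)=\mathbb E\det(H+z)^{-1/2},\qquad H=A\otimes1+W,\qquad W=\bigoplus_xW_x . \tag{11}
$$

The matrix $H$ is a version of Wegner's orbital model [15]. The average of $|\det(H+z)|$ for such matrices was studied at fixed volume in [16]. We treat the resolvent by the method of Haagerup and Thorbjørnsen [17].

We use two standard Gaussian inequalities [18]. If the gradient of $X(W)$ has Hilbert–Schmidt norm at most $\ell$, then

$$
\mathbb E|X-\mathbb EX|^2\le\frac{2\ell^2}{N},\qquad
\ln\mathbb E\,e^{X}\le\mathbb EX+\frac{\ell^2}{N}, \tag{12}
$$

the second for real $X$.

Let $R=(H+z)^{-1}$, and let $R^d$ be its block-diagonal part. Put $\gamma_x=N^{-1}\mathrm{Tr}R_{xx}$ and $\hat\gamma=\mathrm{diag}(\gamma_x)$. By translation invariance, $\gamma_N=\mathbb E\gamma_x$ does not depend on $x$.

Gaussian integration by parts gives $\mathbb E\,WR=-\mathbb E(\hat\gamma+R^d/N)R$. Set $R_0=(A+z-\gamma_N)^{-1}$, which has norm at most $1/\eta$. Then

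$$
\gamma_N=\mathrm{tr}R_0+\delta,\qquad
\delta=\frac1n\,\mathbb E\,\mathrm{Tr}\big[(\hat\gamma-\gamma_N+R^d/N)RR_0\big].
$$

By (12), the variance of $\gamma_x$ is at most $2/(N^2\eta^4)$, and that of $N^{-1}\mathrm{Tr}(RR_0)_{xx}$ is at most $2/(N^2\eta^6)$. For $\eta\ge N^{-1/2}$, the Cauchy–Schwarz inequality gives

$$
|\delta|\le\frac{2}{N^2\eta^5}+\frac1{N\eta^3}\le\frac3{N\eta^3}.
$$

Since $\mathrm{Im}\,\gamma<0$ and $z\gamma(z)\to1$ at $i\infty$, the function $\gamma$ is the Stieltjes transform of a probability measure. In particular, $|\gamma(z)|\le1/\eta$ and

$$
|\gamma(z)-\gamma(z')|\le\frac{|z-z'|}{\mathrm{Im}\,z\;\mathrm{Im}\,z'} .
$$

Now $z-\gamma_N$ solves (6) with $z-\delta$ on the right-hand side. If $|\delta|\le\eta/2$, uniqueness gives $\gamma_N=\gamma(z-\delta)+\delta$. Otherwise $|\gamma_N-\gamma|\le2/\eta\le4|\delta|/\eta^2$. In both cases

$$
|\gamma_N-\gamma|\le|\delta|\,(1+4\eta^{-2}).
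$$

We integrate this vertically down from $i\infty$, where the difference below vanishes:

$$
\Big|\frac1n\mathbb E\ln|\det(H+z)|-2\,\mathrm{Re}\,f\Big|\le\frac3N\Big(\frac1{2\eta^2}+\frac1{\eta^4}\Big).
$$

Finally we apply (12) to $X=-\frac12\ln|\det(H+z)|$, for which $\ell^2=n/(4\eta^2)$. Since $|Z|\le\mathbb E\,e^X$,

$$
D(z)\le\frac2N\big(\eta^{-2}+\eta^{-4}\big)\qquad(\eta\ge N^{-1/2}). \tag{13}
$$

**Upper bound at real mass.** Inserting $(\xi_x^2)^2/4N\ge\xi_x^2-N$ in (2) shows that $|Z(\zeta)|\le e^n$ for $\mathrm{Im}\,\zeta\ge-1$.

Fix a real $\sigma$ and take $\eta=N^{-2/9}$. We apply the three-lines theorem to

$$
Y(\zeta)=Z(\zeta)\,e^{-n\eta^{-1/2}(\zeta-\sigma)^2},\qquad -1\le\mathrm{Im}\,\zeta\le\eta .
$$

On the upper line, (13) and $|f'|\le\frac12$ give $n^{-1}\ln|Y|\le-\mathrm{Re}\,f(\sigma)+6\sqrt\eta$. On the lower line, $n^{-1}\ln|Y|\le1+\eta^{-1/2}$, and this line has weight $\eta/(1+\eta)$.

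From $|\gamma|\le1$, $\mathrm{tr}|A+M|^{-2}\le1$ and Jensen's inequality we also have

$$
-\tfrac14\le\mathrm{Re}\,f(z)\le\tfrac14+\tfrac12\ln(1+\|A\|+|z|).
$$

Together these bounds give, with a numerical constant $C$,

$$
D(\sigma)\le CN^{-1/9}\ln(2+\|A\|+|\sigma|). \tag{14}
$$

**Lower bound.** We must still exclude exponentially strong cancellations in (11). Write $z=i\rho e^{i\theta}$ and consider the region $\rho\ge2$, $|\theta|\le\pi/3$. There (13) gives $D\le16/(N\rho^2)$.

Suppose that $D<-8/N$ on the whole arc $\rho=2$. For small $\epsilon>0$, the subharmonic function

$$
D+\frac{32}{N}\rho^{-2}\cos2\theta+\epsilon\,\rho^{-3/2}\cos\frac{3\theta}2
$$

is then non-positive on the boundary and at infinity. The maximum principle gives $D(i\rho)\le-\epsilon\rho^{-3/2}$.

On the other hand, at fixed $N$ and $\Omega$, expanding (11) gives $(i\rho)^{n/2}Z(i\rho)=1+ic/\rho+O(\rho^{-2})$ with real $c$. Also $\mathrm{Re}\,f(i\rho)=\frac12\ln\rho+O(\rho^{-2})$. So $D(i\rho)=O(\rho^{-2})$, a contradiction. Some point $z_0$ of the arc therefore has $D(z_0)\ge-8/N$.

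In the upper half-plane, $\ln|Z|$ is bounded above, and the harmonic function $\mathrm{Re}\,f$ grows only logarithmically. Hence $D(z_0)\le\int D\,dP$, where $P$ is the Poisson measure of $z_0$ on the real line. It follows that

$$
\int|D|\,dP\le2\int\max(D,0)\,dP+\frac8N .
$$

Up to numerical factors, $dP$ is comparable to $d\sigma/(1+\sigma^2)$. With (14), this proves our second result.

**Theorem 2.** *There is a numerical constant $C$ such that, for all $N\ge1$ and all lattice sizes, (14) holds for every real $\sigma$ and*

$$
\int_{-\infty}^\infty\frac{|D(\sigma)|}{1+\sigma^2}\,d\sigma\le CN^{-1/9}\ln(2+\|A\|).
$$

## 4. The effective potential in the continuum

We now restore $g$ and the lattice spacing $a$. The lattice has temporal extent $1/T$ and spatial extent $L$. Let $\hat p^2=\sum_\mu(2/a)^2\sin^2(ap_\mu/2)$, and let $\int_p$ denote $\int d^4p/(2\pi)^4$ over the Brillouin zone.

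The bare parameters are fixed, independently of $T$ and $L$, by

$$
\frac1g=\int_p\frac1{\hat p^2(\hat p^2+M_0)},\qquad \frac zg=\int_p\frac1{\hat p^2}+2J . \tag{15}
$$

This is the precarious renormalisation, with $g\sim16\pi^2/\ln(1/a^2M_0)$. The source $J$ is $6j_R/\lambda_R$ in the notation of [4]. The massless theory has $J=0$.

We define the free energy density per component by

$$
F_N=-\frac{T}{NL^3}\ln|Z|-\frac{z^2}{4g}-\frac12\int_p\ln(a^2\hat p^2).
$$

The subtracted terms do not depend on $T$ or $L$. By the definition of $D$,

$$
F_N=\mathrm{Re}\,[U_a(M)-JM]-a^{-4}D, \tag{16}
$$

where

$$
U_a(M)=\frac{M^2}{4g}-\frac M2\int_p\frac1{\hat p^2}+\frac T{2L^3}\sum_p\ln\big(a^2(\hat p^2+M)\big)-\frac12\int_p\ln(a^2\hat p^2),
$$

and $M$ is the admissible solution of $U_a'(M)=J$.

**Convergence of the potential.** Take $M>0$ first. With the sum replaced by an integral, $U_a$ equals

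$$
\frac12\int_p\Big[\ln\Big(1+\frac M{\hat p^2}\Big)-\frac M{\hat p^2}+\frac{M^2}{2\hat p^2(\hat p^2+M_0)}\Big].
$$

Since $\hat p^2\ge4p^2/\pi^2$, dominated convergence gives the first term of (1) as $a\to0$.

For a direction of period $\ell$, the sum and the integral in $U_a$ differ exactly by $\ell^{-1}\ln(1-e^{-\ell E})$, summed or integrated over the other three momenta $p_\perp$. Here $(2/a)\sinh(aE/2)=(\hat p_\perp^2+M)^{1/2}$, so $E\ge c\,(p_\perp^2+M)^{1/2}$ when $a^2M\le1$. The three spatial corrections thus vanish as $L\to\infty$, uniformly in $a$. The temporal one tends to the second term of (1).

The third derivative $U_a'''=TL^{-3}\sum_p(\hat p^2+M)^{-3}$ is locally uniformly bounded on the cut plane $\mathbb C\setminus(-\infty,0]$. By Vitali's theorem, $U_a\to U$ locally uniformly there.

**Solutions of $U'(M)=J$.** We have

$$
U'''(M)=\int_0^\infty\frac{d\nu(t)}{(t+M)^3},\qquad \frac{d\nu}{dt}=\frac T{4\pi^2}\sum_{k\in\mathbb Z}\big(t-(2\pi kT)^2\big)_+^{1/2}.
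$$

On $(0,\infty)$, the function $U''$ therefore increases from $-\infty$ to $+\infty$. So $U'$ has a unique minimum $J_*(T)$, at a point $M_*(T)>0$. For $J\ge J_*$ there is exactly one solution with $M\ge M_*$.

For complex solutions we adapt an argument of Biane [19]. In the upper half-plane put

$$
Q:=\frac{\mathrm{Im}\,U'(M)}{\mathrm{Im}\,M}=U''(M_0)+\frac12\int d\nu(t)\Big[\frac1{(t+M_0)^2}-\frac1{|t+M|^2}\Big].
$$

As $\mathrm{Im}\,M$ grows from $0$, the function $Q$ increases strictly to $+\infty$. It starts from $U''(\mathrm{Re}\,M)$ if $\mathrm{Re}\,M>0$, and from $-\infty$ otherwise. Hence $U'$ is real exactly on one smooth curve. This curve is a graph over $\mathrm{Re}\,M<M_*$ and ends at $M_*$.

On the curve $Q=0$, and so

$$
\mathrm{Re}\,U''=(\mathrm{Im}\,M)^2\int\frac{d\nu(t)}{|t+M|^4}>0,\qquad \frac{dU'}{d\,\mathrm{Re}\,M}=\frac{|U''|^2}{\mathrm{Re}\,U''}>0 .
$$

To find the range of $U'$ on it, we use

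$$
U'(M)=\alpha M\ln\frac M{M_0}+\frac{T\sqrt M}{4\pi^2}\sum_{k\ge1}\frac1kK_1\Big(\frac{k\sqrt M}T\Big).
$$

The second term is $O(|M|^{1/4})$ for large $M$ in the cut plane, so $|U'|\to\infty$. Along the curve, $U'$ thus increases from $-\infty$ to $J_*$. For every $J<J_*$ there is exactly one solution with $\mathrm{Im}\,M>0$, and it is simple.

Let $M(T,J)$ be the solution singled out in these two cases, and put

$$
F(T,J)=U(M(T,J))-J\,M(T,J).
$$

**Identification of the limit.** By Hurwitz's theorem, $U_a'=J$ has a solution near $M(T,J)$ for small $a$ and large $L$.

- For $J<J_*$, it lies in the upper half-plane and is admissible by (7).
- For $J>J_*$, it is real and has $U_a''>0$, which is the condition $\|B\|<1$.
- For $J$ near $J_*$, there are exactly two solutions near $M_*$, counted with multiplicity. If they are complex conjugates, the upper one is admissible. If they are real, the larger one is admissible, because $U_a'''>0$.

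The admissible saddle point therefore converges to $M(T,J)$, locally uniformly in $J$. For fixed $J\ne J_*$ it is eventually non-degenerate, so Theorem 1 applies.

In Theorem 2 we have $\|A\|\le16/\sqrt g$ and $\sigma=a^2z/\sqrt g$. For bounded $J$ the variable $\sigma$ stays bounded, and $d\sigma=2\sqrt g\,a^2dJ$. Up to logarithms of $a$, the term $a^{-4}D$ in (16) is thus at most $O(N^{-1/9}a^{-4})$ from above. Its $L^1$-norm on bounded intervals of $J$ is $O(N^{-1/9}a^{-6})$. This gives the main result.

**Theorem 3.** *Fix $T>0$ and renormalise by (15).*

*(a) For every real $J\neq J_*(T)$,*

$$
\lim_{a\to0,\;L\to\infty}\ \lim_{N\to\infty}F_N=\mathrm{Re}\,F(T,J).
$$

*(b) Let $a\to0$ and $N\ge(a^2M_0)^{-28}$, and let $L\to\infty$ at any rate, however fast. Then $F_N\to\mathrm{Re}\,F(T,\cdot)$ in $L^1$ on every bounded interval of $J$. Moreover, $\liminf F_N\ge\mathrm{Re}\,F(T,J)$ for every real $J$.*

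The exponent 28 has not been optimised.

## 5. At the phase transition

Set $J=0$. At fixed $M>0$, the derivative $U'$ increases strictly with $T$. Its minimum $J_*(T)$ therefore rises continuously from $-\alpha M_0/e$ to $+\infty$, and vanishes at exactly one temperature $T_*$.

The solution $M(T,0)$ is real below $T_*$ and non-real above it. In both ranges it is simple, so $F(T,0)$ is analytic in $T$ by the implicit function theorem. The solution never lies on $(-\infty,0]$. The propagator $1/(p^2+M)$ obtained from Theorem 1 thus decays exponentially in space at every temperature, and there is no massless phase.

The temperature $T_c$ of [4] is defined by $U(M_v)=U(0)$, where $M_v>0$ is the local minimum. Since $U'(0)=T^2/24>0$, this requires $U'<0$ somewhere. Hence $J_*(T_c)<0$, which means $T_c<T_*$. Below $T_*$ we have

$$
\frac d{dT}\big[F(T,0)-U(0)\big]=\int_0^{M(T,0)}\partial_TU'\,dM>0 .
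$$

Between $T_c$ and $T_*$, the value $U(0)$ is therefore strictly lower than the true free energy. The endpoint $M=0$ does not solve the saddle point equation, and the integral (2) receives no contribution of that size.

At $M=M_*$ and $T=T_*$ we have $U'=U''=0$, while $u_1=\partial_TU'$ and $u_2=U'''$ are positive. The solution is then a convergent series in $(T_*-T)^{1/2}$ with real coefficients,

$$
M(T,0)=M_*(T_*)+\kappa\,(T_*-T)^{1/2}+\dots,\qquad \kappa=\sqrt{2u_1/u_2}.
$$

Above $T_*$ the root is read as $i(T-T_*)^{1/2}$. Integrating $dF/dT=\partial_TU$ gives the last result.

**Theorem 4.** *The large-$N$ free energy of the massless precarious theory is analytic at every $T>0$ except $T_*$, and $T_*>T_c$. Near $T_*$,*

$$
F(T,0)=F_1(T)+(T_*-T)^{3/2}F_2(T),\qquad F_2(T_*)=-\tfrac23u_1\kappa,
$$

*where $F_1$ and $F_2$ are real and analytic. There is no latent heat and no jump of the condensate. The specific heat $-T\,\partial_T^2\mathrm{Re}\,F$ diverges as $\frac12T_*u_1\kappa\,(T_*-T)^{-1/2}$ from below and has a finite limit from above.*

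The discontinuity of the specific heat seen numerically in [6] is therefore infinite.

The equations $U'=U''=0$ contain only the scale $M_0$, so $M_0/T_*^2$ is universal. The numerical value given in [6] is $T_*\approx0.616\sqrt{M_0/e}$. In the normalisation of [4] this means

$$
\frac{\langle\lambda\phi^2\rangle_0}{T_*^2}=\frac{6M_0}{T_*^2}\approx43 .
$$

For $M_0=(100\ \mathrm{MeV})^2$ the singularity lies at about $37$ MeV, and the free energy is regular at the $31$ MeV found in [4].

In the limit where mean-field theory becomes exact, the non-trivial phase thus ends at a spinodal point, with no first order transition before it. Above this point the free energy is complex, in line with the instability found in [5], and no inhomogeneous saddle point removes its imaginary part.

Two questions lie outside these results. For $N=1$ we have identified the saddle point selected by the contour, but we have not controlled the corrections to it in the continuum limit. Also, the $\mathcal{PT}$-symmetric contour chosen separately at each site defines an integral different from (2) [20], so our theorems do not decide the proposals [9,10] for that theory.
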